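\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}
\title[Flat flying saucers]{Flat flying saucers by a change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eastwood and Nurowski attach a $G_2$ contact structure to a projective
three-manifold carrying two one-forms, and state that it is flat precisely
when three conditions hold. We observe that the structure depends only on a
second order equation of motion on the three-manifold. Sufficiency then comes
from a substitution $z\mapsto z-F(x,y)$, with no need for Cartan connections.
The same observation shows that necessity, as stated, is false. By computing
one Lie bracket we obtain the correct converse: one condition is necessary,
the other two stand or fall together, and all three hold locally after a
change of data that does not alter the $G_2$ contact structure.
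\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $M$ be an oriented three-manifold with a projective structure, everything
being smooth. Given a volume form~$\epsilon$, we write $\nabla$ for the
torsion-free connection in the projective class that preserves it. By
{\em data\/} on $M$ we mean the projective structure together with pointwise
independent $1$-forms $\phi$ and~$\psi$, of projective weights $2$ and~$1$,
such that
\begin{equation}\label{killing}\nabla_{(a}\phi_{b)}=0.\end{equation}
The weights mean that when $\epsilon$ is replaced by $\Omega^4\epsilon$, these
forms are replaced by $\Omega^2\phi$ and~$\Omega\psi$.

From such data Eastwood and Nurowski~\cite{EN} build a {\em $G_2$ contact
structure}, that is, a field of twisted cubics in a contact distribution. It
lives on an open set $C$ of tangent planes to~$M$, the positions of a `flying
saucer,' and is called {\em flat\/} when it is locally isomorphic to Engel's
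homogeneous example~\cite{E}. Their main theorem \cite[Theorem~3]{EN} asserts
that flatness is equivalent to the following three conditions.
\begin{itemize}
\item[(A)] The projective structure is flat.
\item[(B)] $\nabla_a(\phi_{[b}\psi_{c]})=\nabla_{[a}(\phi_b\psi_{c]})$.
\item[(C)] $\psi_{[a}\nabla_{b]}\psi_c=0$.
\end{itemize}
We give an elementary proof that these conditions are sufficient. {\em Their
necessity cannot be proved, because it is false\/}: we exhibit data that yield
exactly Engel's structure but violate both (A) and~(C). (The proof in
\cite{EN} assumes (A) and (B), and then shows that flatness is equivalent
to~(C).) We prove instead that flatness forces~(B), that it makes (A) and (C)
equivalent, and that the full statement becomes true once a certain gauge
freedom is allowed for.

Section~\ref{cubic} recalls the construction. In Section~\ref{motion} it is
expressed through an equation of motion on~$M$, from which the gauge freedom
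and the counterexample can be read off. Section~\ref{flat} contains the proof
of the theorem, and Section~\ref{all} goes on to find all data for which $C$
is flat. The one bracket needed for the converse statements is computed in an
appendix.

The proof in \cite{EN} normalises the data using the kernels of BGG operators,
finds the eight components of the harmonic curvature by Cartan's method of
equivalence, and concludes with the theorem that a parabolic geometry with no
harmonic curvature is flat \cite[Theorem~3.1.12]{CS}. The closest later work
is that of Moy~\cite{Mo} and Eastwood and Moy~\cite{EM}, who compute this
curvature for a more general construction by means of spinors and preferred
partial connections. To deduce flatness from such a formula one still needs
the general theorem. Here we write down the isomorphism with Engel's example,
so the sufficiency proof involves no curvature at all. The only substantial
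result that we quote is Weyl's criterion for projective flatness, and it is
not used for sufficiency.

\section{The twisted cubic on $C$}\label{cubic}
Define a vector field $\theta$, of weight~$-1$, by
$$\theta\hook\epsilon=\phi\wedge\psi,\qquad\mbox{so that}\quad
\phi(\theta)=\psi(\theta)=0.$$
Since $\nabla_u(\phi\wedge\psi)=\nabla_u\theta\hook\epsilon$, the last two
conditions may be restated as
\begin{itemize}
\item[(B)] $\nabla_u\theta=\rho u$ for some function $\rho$ and all
vectors~$u$,
\item[(C)] $\nabla_w\psi=0$ whenever $\psi(w)=0$.
\end{itemize}
Rescaling $\epsilon$ adds $\Upsilon(u)v+\Upsilon(v)u$ to $\nabla_uv$, where
$\Upsilon=d\log\Omega$. With the given weights, this preserves
\eqref{killing}, (B), and~(C).

The construction of \cite[\S4]{EN} takes place on the planes transverse
to~$\theta$. Their orientation plays no part, so we take
$$C=\{p\in T^*M\mid p(\theta)=1\}\xrightarrow{\ \pi\ }M.$$
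The contact form is $\lambda(Y)=p(\pi_*Y)$, and we write $H$ for its kernel.
Regard $p$ as a section of $\pi^*T^*M$ and differentiate it with the
pulled-back connection. As $\nabla$ is torsion-free,
\begin{equation}\label{levi}
d\lambda(Y,Z)=(\nabla_Yp)(\pi_*Z)-(\nabla_Zp)(\pi_*Y).\end{equation}
If $P=\ker p$, then $Y\mapsto(\pi_*Y,\nabla_Yp|_P)$ identifies $H$ with
$P\oplus P^*$. Let $u_1,u_2$ be the basis of $P$ dual to $\phi,\psi$, and note
that $p=\epsilon(u_1,u_2,\,\cdot\,)$. The twisted cubic in ${\mathbb{P}}(H)$
is the closure of the curve $t\mapsto[X(t)]$, where
\begin{equation}\label{X}
X(t)=\big(u_1+tu_2,\ t^3\phi-3t^2\psi\big)\in P\oplus P^*.\end{equation}
It is compatible with the contact structure in the sense that
\begin{equation}\label{compatible}
d\lambda(X(t),X(s))=(t-s)^3.\end{equation}
Other conventions for identifying the vertical vectors with $P^*$ amount to
multiplying $\epsilon$ by a non-zero constant, with $\phi$ and $\psi$ fixed.
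This affects none of \eqref{killing}, (A), (B),~(C).

\medskip{\bf Engel's example.}\quad On ${\mathbb{R}}^3$ with its standard
connection and volume form, let $\phi=dx$ and $\psi=dy$. Then
$\lambda=dz+a\,dx+b\,dy$ and \eqref{X} becomes
\begin{equation}\label{engel}
E(t)=\partial_x+t\partial_y-(a+tb)\partial_z+t^3\partial_a-3t^2\partial_b.
\end{equation}
This is the flat model. The coordinates $(x^0,\dots,x^4)$ in which it is
displayed in \cite[\S1]{MNS} are $(z,a,-b/3,y,x)$.

\section{An equation of motion on $M$}\label{motion}
Consider the function $N(u)=\psi(u)^3/\phi(u)$ of a tangent vector~$u$. Its
derivative at $u=u_1+tu_2$ in the direction $v$ is
$$\partial_vN(u)=3t^2\psi(v)-t^3\phi(v).$$
Hence the cone over \eqref{X} is the graph of the differential of~$-N|_P$.
This way of generating a twisted cubic is well known (cf.~\cite{LM,T}). What
we shall exploit is that $N$ can be merged with the connection. For curves
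$\gamma$ in $M$ with $\phi(\dot\gamma)\neq0$, introduce the {\em equation of
motion}
\begin{equation}\label{eom}
\nabla_{\dot\gamma}\dot\gamma
=2\,\frac{\psi(\dot\gamma)^3}{\phi(\dot\gamma)}\,\theta.\end{equation}
In local coordinates, with Christoffel symbols~$\Gamma$, it reads
$$\ddot\gamma+G(\dot\gamma)=0,\qquad\mbox{where}\quad
G(u)=\Gamma(u,u)-2N(u)\theta.$$
Let $Y\in H$ and $u=\pi_*Y$, with $\phi(u)\neq0$. We have
$(\nabla_Yp)(v)=(Yp)(v)-p(\Gamma(u,v))$, where $Yp$ is the componentwise
derivative. Since $p(\theta)=1$, the vector $Y$ lies on the cone if and only
if
\begin{equation}\label{cone}
2\,(Yp)(v)=p\big(\partial_vG(u)\big)\qquad\mbox{for all }v\in P.
\end{equation}
The data enter here only through~$G$. Moreover, as $p(u)=p(v)=0$, condition
\eqref{cone} is unchanged if $p$ is multiplied by a non-vanishing function, or
if $2\Upsilon(u)u$ is added to~$G(u)$. These are the only effects of
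rescaling~$\epsilon$, because $N\theta$ has weight $3-2-1=0$. We have thus
established our basic tool.

\begin{thm}\label{tool}
The $G_2$ contact structure is independent of the choice of~$\epsilon$, and is
determined by the equation of motion~\eqref{eom}.
\end{thm}

For Engel's example this equation is
\begin{equation}\label{engel_eom}
\ddot x=0,\qquad\ddot y=0,\qquad\ddot z=2\dot y^3/\dot x,\end{equation}
a system known in path geometry for its nine-dimensional symmetry
algebra~\cite{CDT}.

The division of $G$ into $\Gamma$ and $N$ is not unique. For any function
$\xi$ on~$M$, the difference
$$S=2\,\frac{(\psi+\xi\phi)^3}{\phi}-2\,\frac{\psi^3}{\phi}
=6\xi\,\psi^2+6\xi^2\,\phi\psi+2\xi^3\,\phi^2$$
is a quadratic form and can be absorbed into the connection. Writing $S$ also
for the associated symmetric bilinear form, we define the {\em gauge change}
\begin{equation}\label{gauge}
\tilde\phi=\phi,\qquad\tilde\psi=\psi+\xi\phi,\qquad
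\widetilde\nabla_uv=\nabla_uv+S(u,v)\theta.\end{equation}
The connection $\widetilde\nabla$ is torsion-free. It preserves $\epsilon$
because $S(\theta,\,\cdot\,)=0$, and it agrees with $\nabla$ on $1$-forms that
annihilate~$\theta$, so \eqref{killing} persists. Thus \eqref{gauge} gives new
data with the same~$\theta$, the same equation of motion, and hence the same
$G_2$ contact structure.

\medskip{\bf A counterexample to necessity.}\quad Apply \eqref{gauge} to
Engel's example with $\xi=x$. The resulting data on ${\mathbb{R}}^3$ are
$$\phi=dx,\qquad\psi=dy+x\,dx,\qquad
\Gamma=(2x^3dx^2+6x^2dx\,dy+6x\,dy^2)\otimes\partial_z,$$
and their $G_2$ contact structure is Engel's. This can also be checked without
Theorem~\ref{tool}. The vector \eqref{X} has $\partial_x$-component $1$ and
$\partial_y$-component $t-x$, while its $\partial_a$- and
$\partial_b$-components are
\begin{align*}
t^3-3t^2x+2x^3+3x^2(t-x)&=(t-x)^3,\\
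-3t^2+3x^2+6x(t-x)&=-3(t-x)^2.
\end{align*}
So $X(t)=E(t-x)$. However, $\nabla\psi=dx\otimes dx$, so (C) fails for
$w=\partial_x-x\partial_y$. Also, the curvature
$R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ satisfies
$$R(\partial_x,\partial_y)\partial_y=6\,\partial_z.$$
For a projectively flat connection this vector would be a combination of
$\partial_x$ and~$\partial_y$ (see \eqref{weyl} below), so (A) fails too.

\section{Flatness of $C$}\label{flat}
\begin{thm}\label{main}
Let $C$ carry the $G_2$ contact structure defined by data on~$M$.
\begin{itemize}
\item[(i)] If {\rm(A)}, {\rm(B)}, and\/ {\rm(C)} hold, then $C$ is flat.
\item[(ii)] If $C$ is flat, then {\rm(B)} holds, and\/ {\rm(A)} is equivalent
to\/~{\rm(C)}.
\end{itemize}
In particular, over a projectively flat~$M$, conditions {\rm(B)} and\/
{\rm(C)} are necessary and sufficient for $C$ to be flat.
\end{thm}

\begin{proof}[Proof of\/ {\rm(i)}]
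We first reach the normal form used in~\cite{EN}. By (A), a neighbourhood of a
given point $m$ is an open subset of~${\mathbb{RP}}^3$. Any plane missing $m$
may be put at infinity, and we use the standard $\epsilon$ and $\nabla$ of the
resulting affine chart. In every such chart, differentiating (B) and
\eqref{killing} shows that $\nabla\theta$ and $\nabla\phi$ are constant, so
$$\theta^a=c^a+\rho\,x^a\qquad\mbox{and}\qquad\phi_b=k_b+\mu_{ab}x^a$$
with constant coefficients and $\mu_{ab}$ skew. Thus $\theta$ is tangent to
the lines through some point $O\neq m$, and is constant exactly when $O$ is at
infinity. Put $O$ at infinity and arrange that $\theta=\partial_z$. Since
$\phi(\theta)=0$, we have
$$\phi=k_1\,dx+k_2\,dy+\mu_{12}(x\,dy-y\,dx).$$
Thus $\ker\phi$ is tangent to the planes through some line, which contains $O$
and misses~$m$, and $\phi$ is constant exactly when this line is at infinity.
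Put it there. Now $\theta$ and $\phi$ are both constant, and in suitable
linear coordinates
$$\epsilon=dx\wedge dy\wedge dz,\qquad\theta=\partial_z,\qquad\phi=dx,\qquad
\psi=dy+\xi\,dx$$
for some function~$\xi$. The last equation follows from
$\phi\wedge\psi=\theta\hook\epsilon$.

Condition (C) says that $\xi_z=0$ and $\xi_x=\xi\xi_y$. Hence
$(2\xi^3)_y=(3\xi^2)_x$ and $(3\xi^2)_y=(6\xi)_x$, so the Poincar\'e lemma
gives a local function $F(x,y)$ with
\begin{equation}\label{F}
F_{xx}=2\xi^3,\qquad F_{xy}=3\xi^2,\qquad F_{yy}=6\xi.\end{equation}
The equation of motion is $\ddot x=\ddot y=0$ together with
$$\ddot z=\frac{2(\dot y+\xi\dot x)^3}{\dot x}
=\frac{2\dot y^3}{\dot x}
+F_{xx}\dot x^2+2F_{xy}\dot x\dot y+F_{yy}\dot y^2
=\frac{2\dot y^3}{\dot x}+\ddot F.$$
In the coordinates $(x,y,z-F)$ this is~\eqref{engel_eom}. By
Theorem~\ref{tool}, the structure on $C$ is Engel's.
\end{proof}

\begin{proof}[Proof of\/ {\rm(ii)}]
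Theorem~\ref{torsion} in the appendix shows that flatness implies (B) and, for
all vectors $u$ and~$v$, the identity
\begin{equation}\tag{D}
\epsilon\big(u,v,R(u,v)u\big)=6\,\psi(u)\,(\nabla_w\psi)(w),
\quad\mbox{where }w=\psi(v)u-\psi(u)v.\end{equation}
It suffices to prove, given (B), that the right side of (D) vanishes
identically just when (C) holds, and the left side just when (A) holds.

The right side vanishes identically if and only if $(\nabla_w\psi)(w)=0$ for
all $w\in\ker\psi$. For such~$w$, insert $w$ into
$\nabla_w(\phi\wedge\psi)=\rho\,w\hook\epsilon$ and use \eqref{killing} to get
$$\phi(w)\,\nabla_w\psi=(\nabla_w\psi)(w)\,\phi.$$
As $\phi(w)\neq0$ on a dense subset of $\ker\psi$, this gives the equivalence
with~(C).

For the left side, write
\begin{equation}\label{weyl}
R(u,v)r=W(u,v)r+\tfrac12{\mathrm{Ric}}(v,r)u-\tfrac12{\mathrm{Ric}}(u,r)v,
\end{equation}
where $W$ is totally trace-free. Weyl's theorem~\cite{W} says that, in
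dimension at least three, (A) holds if and only if $W=0$. The left side of (D)
equals $\epsilon(u,v,W(u,v)u)$, so (A) makes it vanish. Conversely, suppose it
vanishes. For $u\neq0$, the map $v\mapsto W(v,u)u$ induces a trace-free
endomorphism of $T_mM/\langle u\rangle$ that preserves every line, and is
therefore zero. So $W(v,u)u=\ell(v,u)u$ for a bilinear form~$\ell$. Polarising
in $u$ and taking a trace gives $4\ell=0$. Thus $W$ is totally skew, and it
vanishes by the first Bianchi identity.
\end{proof}

{\bf Remark.}\quad Up to scaling, \eqref{F} is Cartan's involutive system with
$G_2$ symmetry~\cite{Ca}. Its relation to the tangent planes of Engel's cone
is explained by The~\cite{T}, and integrable fields of such planes are the
subject of the Kerr theorem of Manno, Nurowski, and Sagerschnig~\cite{MNS}.

\section{All data for which $C$ is flat}\label{all}
The gauge freedom is the only reason that necessity fails.

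\begin{thm}\label{exact}
For any data on~$M$, the following are equivalent.
\begin{itemize}
\item[(a)] The $G_2$ contact structure on $C$ is flat.
\item[(b)] Conditions {\rm(B)} and\/ {\rm(D)} hold.
\item[(c)] Near each point of~$M$, some gauge change \eqref{gauge} produces
data satisfying {\rm(A)}, {\rm(B)}, and\/~{\rm(C)}.
\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{main}(i) gives (c)$\Rightarrow$(a), and Theorem~\ref{torsion}
gives (a)$\Rightarrow$(b). Assume~(b). Choose coordinates centred at the given
point, with $\theta=\partial_z$ everywhere and $\phi=dx$ at the origin. By (B)
we have $\Gamma(\theta,u)=\rho u$, so for the constant vector field
$u=\partial_x+q\,\partial_y$,
$$R(\theta,u)u=\partial_z\Gamma(u,u)-d\rho(u)\,u.$$
Since $(\nabla_\theta\psi)(\theta)=-\psi(\nabla_\theta\theta)=0$, taking
$v=\theta$ in (D) shows that this vector is in the span of $u$ and~$\theta$.
Hence
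$$f(x,y,q)=(q\,dx-dy)\big(\Gamma(u,u)\big)$$
does not depend on~$z$.

The solutions of $y''=f(x,y,y')$ with $y'(0)=0$ foliate the $(x,y)$-plane near
the origin, and the cylinders over them are totally geodesic in~$M$. Indeed,
for $u=\partial_x+y'(x)\partial_y$ the form $dy-y'dx$ annihilates
$\nabla_uu=y''\partial_y+\Gamma(u,u)$, and the derivatives involving $\theta$
are tangent by~(B). The tangent planes of these cylinders contain $\theta$
and, near the origin, differ from $\ker\phi$. They are therefore the kernels
of $\tilde\psi=\psi+\xi\phi$ for some function~$\xi$.

Make the gauge change with this~$\xi$. Because the cylinders are totally
geodesic,
$$(\widetilde\nabla_w\tilde\psi)(w)=(\nabla_w\tilde\psi)(w)=0
\qquad\mbox{for }w\in\ker\tilde\psi.$$
By Theorem~\ref{torsion}, condition (b) depends only on the $G_2$ contact
structure, so it holds for the new data. For them the right side of (D)
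vanishes, hence so does the left. As shown in the proof of
Theorem~\ref{main}(ii), this gives (C) and~(A).
\end{proof}

\section*{Appendix: the obstruction as a Lie bracket}
Parameterise the cubics locally by vector fields $X(t)$, cubic in~$t$, as in
\eqref{X}. Write a prime for $d/dt$. By \eqref{compatible}, the orthogonal
complement of $X$ in $H$ with respect to $d\lambda$ is spanned by $X,X',X''$.
In particular, $d\lambda(X,X')=0$, so the bracket $[X,X']$, taken with $t$
constant, lies in~$H$. Call the structure {\em torsion-free\/} if the
polynomial
$$T(t)=d\lambda\big(X,[X,X']\big)$$
vanishes, that is, if $[X,X']\in{\mathrm{span}}\{X,X',X''\}$. This polynomial
is the vector field version of the spinor expression for the harmonic
curvature in the appendix to~\cite{EN}, though we shall not use that fact.

The definition does not depend on the parameterisation. Away from at most one
value of $t$ at each point, any other has the form $Y=hX(\tau)$, where $h$ and
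$\tau$ are functions of $t$ and of position. Then $Y$ and $Y'$ are
combinations of $X(\tau)$ and~$X'(\tau)$. By the Leibniz and chain rules,
$[Y,Y']$ is a multiple of $[X,X'](\tau)$ modulo $X(\tau),X'(\tau),X''(\tau)$.
So if $T$ vanishes for~$X$, it vanishes for~$Y$.

\begin{thm}\label{torsion}
A flat $G_2$ contact structure is torsion-free. The structure defined by data
on $M$ is torsion-free if and only if\/ {\rm(B)} and\/ {\rm(D)} hold.
\end{thm}
\begin{proof}
The first statement holds because $[E,E']=0$ in~\eqref{engel}.

For the second, put $u=u_1+tu_2$, $v=u_2$, and $\beta=t^3\phi-3t^2\psi$, so
that
$$\beta(u)=-2t^3\qquad\mbox{and}\qquad\beta(v)=\beta'(u)=-3t^2.$$
From \eqref{X} and $p(\theta)=1$ we have $\pi_*X=u$, $\pi_*X'=v$, and
$$\nabla_Xp=\beta-p(\nabla_u\theta)\,p,\qquad
\nabla_{X'}p=\beta'-p(\nabla_v\theta)\,p.$$
Let $Z=[X,X']$. Since $Z\in H$, and $\beta(u)$ and $\beta(v)$ are constant
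on~$C$,
$$(\nabla_Xp)(\pi_*Z)=\beta(\pi_*Z)=-d\beta(u,v)
=(\nabla_v\beta)(u)-(\nabla_u\beta)(v).$$
Since $\nabla_Zp=\nabla_X\nabla_{X'}p-\nabla_{X'}\nabla_Xp+p\circ R(u,v)$ and
$p(u)=0$,
\begin{align*}
(\nabla_Zp)(u)={}&(\nabla_u\beta')(u)+2t^3p(\nabla_v\theta)\\
&-(\nabla_v\beta)(u)-3t^2p(\nabla_u\theta)+p(R(u,v)u).
\end{align*}
By \eqref{levi}, $T$ is the difference of these two expressions. To expand it,
write
$$\phi_{ij}=(\nabla_{u_i}\phi)(u_j),\qquad
\psi_{ij}=(\nabla_{u_i}\psi)(u_j),\qquad\theta_i=p(\nabla_{u_i}\theta),$$
noting that $\phi_{ij}$ is skew by~\eqref{killing}. The terms containing
$\theta$ contribute $3t^2\theta_1+t^3\theta_2$, and those containing $\beta$
contribute
\begin{multline*}
2(\nabla_v\beta)(u)-(\nabla_u\beta)(v)-(\nabla_u\beta')(u)\\
=6t\,\psi_{11}+9t^2\psi_{12}+3t^3(\phi_{21}+\psi_{22}).
\end{multline*}
Evaluating $\nabla_{u_i}\theta\hook\epsilon=\nabla_{u_i}(\phi\wedge\psi)$ on
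$(u_1,u_2)$ gives $\theta_1=\psi_{12}$ and $\theta_2=\phi_{21}+\psi_{22}$.
Therefore
\begin{equation}\label{T}
T=\big\{6t\,\psi_{11}-p(R(u_1,u_2)u)\big\}+12t^2\theta_1+4t^3\theta_2,
\end{equation}
where the term in braces has degree at most one in~$t$.

The coefficients $\theta_1$ and $\theta_2$ vanish on $C$ exactly when the
endomorphism $\nabla\theta$ preserves every plane transverse to~$\theta$. By
continuity it then preserves every plane, which means that it is a scalar.
This is~(B).

The term in braces vanishes for all $t$ exactly when
$p(R(u_1,u_2)u)=6\psi(u)\psi_{11}$ for every $u\in P$. Now let $u,v$ be any
basis of~$P$, with $u\wedge v=k\,u_1\wedge u_2$. Then
$\psi(v)u-\psi(u)v=ku_1$, so this equation, multiplied by~$k^2$, is~(D). The
pairs $u,v$ that span a plane transverse to $\theta$ are dense, so (D) for
these pairs is equivalent to (D) for all pairs.
\end{proof}

{\bf Remark.}\quad The torsion of these structures was computed, in greater
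generality, in \cite{Mo} and \cite[\S9]{EM}. For \eqref{T} we claim only the
short derivation.

\end{document}
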